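\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\AND}{\mathbf{AND}}
\newcommand{\Maj}{\mathbf{MAJ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{Optimal Sparsifiers for Random CSPs, with the Dependence on the Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
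A sparsifier of a CSP instance is a small weighted instance that has the same value, up to a factor $1\pm\eps$, on every assignment. Brakensiek, Guruswami, and Putterman showed that the optimal size for a random $r$-partite instance with $m$ constraints lies between $\Omega(\min(m,n^c))$ and $\widetilde O(n^c/\eps^3)$, where the integer $c$ depends on the relation. They proved similar bounds in the uniform model.

In the $r$-partite model, we determine the optimal size up to a constant factor, for every valued relation, every $m$, and every $\eps$ below a constant. Down to a fixed inverse power of $n$, the answer is $\Theta(\min(m,n^c/\eps^\theta))$ for an explicit $\theta\in\{0,1,2\}$. All three values occur. For example, ternary majority has optimal size $\Theta(\min(m,n^2/\eps))$. For smaller $\eps$ this trichotomy fails, and an explicit optimization formula gives the size.

In the uniform model, the same trichotomy holds for symmetric relations, and so does the formula up to a constant factor in $\eps$. For arbitrary relations, in the range of the trichotomy, we find up to constant factors the density at which sparsification begins, the optimal size for dense instances, and the location of the non-monotone drop found in the earlier work.
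\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Bencz\'ur and Karger \cite{BK96} showed that all cuts of a graph are approximated by a reweighted subgraph of near-linear size. Kogan and Krauthgamer \cite{KK15} raised the same question for constraint satisfaction problems (CSPs). Fix a finite domain $D$ and a \emph{valued relation} $R:D^r\to\R_{\ge0}$. An instance $w$ puts nonnegative weights on \emph{scopes}, which are ordered $r$-tuples of distinct variables. Its value on an assignment $\psi$ is
\[
\sat_w(\psi)=\sum_e w_e\,R(\psi_e).
\]
We call $w$ a $(1\pm\eps)$ sparsifier of an instance $I$ if $\sat_w(\psi)\in(1\pm\eps)\sat_I(\psi)$ for all $\psi$. Let $\spr(I,\eps)$ be the least number of constraints in such a sparsifier.

Most work concerns worst-case instances \cite{FK17,BZ20,KPS24}. For $\{0,1\}$-valued relations, Brakensiek and Guruswami \cite{BG25} characterized the worst-case size by non-redundancy, up to factors polynomial in $\log n$ and $1/\eps$. Lovett, Meka, and Wang \cite{LMW26} sharpened their analysis. Bounds free of logarithms are known for some special families. Graphs have sparsifiers of size $O(n/\eps^2)$ \cite{BSS09}, which is optimal in the worst case \cite{ACK16}. The same upper bound was recently proved for linear equations over $\mathbb F_2$ \cite{BKMT26}, following Reis and Rothvoss \cite{RR26}.

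Random instances can be much easier than worst-case ones. Brakensiek, Guruswami, and Putterman \cite{BGP25} studied two models, in each of which $I$ consists of $m$ independent, uniformly random scopes of weight one. In the \emph{$r$-partite model} there are disjoint sets $V_1,\dots,V_r$ of $n$ variables, and the scopes are the elements of $V_1\times\dots\times V_r$. In the \emph{uniform model} there are $n$ variables and all scopes are allowed. For the $r$-partite model they found an integer $c$, governed by the copies of $\AND$ inside $R$, such that for small $\eps$
\[
\Omega(\min(m,n^c))\le\spr(I,\eps)\le O(n^c\log n/\eps^3).
\]
In the uniform model they also found the exponent of $n$, and discovered that it can drop by one as $m$ grows. Their lower bounds do not grow as $\eps$ decreases,\footnote{One restatement of the upper bound in \cite[Section~8]{BGP25} displays $\eps^{-2}$. Its proof, like the introduction of that paper, gives $\eps^{-3}$.} which leaves the following question.

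\begin{center}
\emph{What is the optimal sparsifier size of a random CSP, as a function of $n$, $m$, and $\eps$?}
\end{center}

\subsection{Our Results}

We answer this question in the $r$-partite model, and in much of the uniform model. The answer is expressed through the polynomial expansions of $R$.

In the $r$-partite model we regard symbols at different positions as different. A \emph{base} is a choice of one symbol for each position. In the uniform model it must be the same symbol at all positions. Given a base and $t\in D^r$, let $J(t)$ be the set of positions where $t$ differs from the base, let $|t|=|J(t)|$, and let $[t]$ be the multiset of symbols at these positions. For $U\subseteq J(t)$, the tuple $t_U$ agrees with $t$ on $U$ and with the base elsewhere. A multiset is \emph{satisfying} if it equals $[u]$ for some $u$ with $R(u)>0$.

\begin{definition}
A \emph{term} of $R$ is a tuple $t$, together with a base, such that
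\[
\widehat R(t):=\sum_{U\subseteq J(t)}(-1)^{|t|-|U|}R(t_U)\ne0.
\]
Its \emph{depth} is the least size of a satisfying sub-multiset of $[t]$. A set $K\subseteq J(t)$ \emph{pins} $t$ if no satisfying multiset can be formed from a proper sub-multiset of $[t_K]$ and any number of copies of the symbols $t_i$, $i\in J(t)\setminus K$.
\end{definition}

The empty set pins every term. In the $r$-partite model, $K$ pins $t$ exactly when the function $U\mapsto R(t_U)$ has the $\AND$ of the coordinates in $K$ as a factor.

\begin{definition}
Let $c=c(R)$ be the maximum of $\min(|t|,|K|+1)$ over all terms $t$, with any base, and all $K$ that pin $t$. Define $\theta=\theta(R)$ as follows.
\begin{enumerate}
\item If some term with $|t|>c$ is pinned by a set of size $c-1$, then $\theta=2$.
\item Otherwise, if some term with $|t|>c$ has depth $c$, then $\theta=1$.
\item Otherwise $\theta=0$.
\end{enumerate}
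\end{definition}

Both numbers are found by a finite search through the table of $R$. Throughout the paper, $R$ is nonconstant, $n$ is sufficiently large, and $\delta=(2r)^{-r-2}$. The constants $\eps_0>0$ and $C$, and all implied constants, depend only on $R$. For each choice of $n,m,\eps$, our bounds hold with probability at least $0.99$ over $I$. Any other fixed probability below one would only change the constants.

\paragraph{A Trichotomy.} Our first theorem removes the logarithm and identifies the power of $\eps$.

\begin{theorem}\label{thm:tri}
Consider any $R$ in the $r$-partite model, or a symmetric $R$ in the uniform model. For all $m\ge1$ and $n^{-\delta}\le\eps\le\eps_0$,
\[
\spr(I,\eps)=\Theta\big(\min(m,\ n^c/\eps^{\theta})\big).
\]
\end{theorem}

In both models, $(c,\theta)$ is $(r,0)$ for $\AND_r$, is $(2,1)$ for ternary majority, and is $(1,2)$ for parity and for hypergraph cuts ($r\ge2$). Thus the familiar factor $\eps^{-2}$ is not always needed.

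\paragraph{Arbitrarily Small Error.} The trichotomy fails for very small $\eps$ (Remark~\ref{rem:example}). To state what replaces it, put
\[
\Gamma(\mu,L)=\frac{L}{\log(1+\sqrt{L/\mu})},\qquad L(a)=a\log\frac{en}{a}.
\]
For a real vector $a$, sorted so that $n\ge a_1\ge\dots\ge a_s\ge1$, let $\mu_k=N\prod_{i\ge k}(a_i/n)$ and
\begin{equation}\label{eq:Delta}
\Delta_N(a)=\min_{1\le k\le s}\Big(\one[k>1]\,\mu_k+\min\big\{\Gamma(\mu_k,L(a_k)),\ a_k\cdots a_s\big\}\Big).
\end{equation}
This will turn out to be the best discrepancy that about $N$ weighted points, of total weight $N$, can achieve on boxes with side lengths $a$. For a term $t$ and $a\in[1,n]^{J(t)}$, let
\[
F_t(a)=\sum_h\prod_{i\in J(t)}(a_i/n)^{h_i}.
\]
Here $h$ ranges over the nonnegative integer vectors such that $h_i$ copies of each $t_i$ form a satisfying multiset, and $h_i\le1$ whenever $a_i=1$. In the $r$-partite model, these are just the indicators of the sets $U$ with $R(t_U)>0$. Finally, with $\sup\emptyset=0$, define
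\[
\cE(N)=\sup_{\substack{\text{terms }t:\ n^{|t|}>N\\ a\in[1,n]^{J(t)}}}\frac{\Delta_N(a)}{N\,F_t(a)},
\qquad
N_R(n,\eps)=\inf\{N\ge n^c:\ \cE(N)\le\eps\}.
\]

\begin{theorem}\label{thm:all}
Let $m\ge1$ and $0<\eps\le n^{-\delta}$. For any $R$ in the $r$-partite model,
\[
\spr(I,\eps)=\Theta\big(\min(m,\ N_R(n,\eps))\big).
\]
For a symmetric $R$ in the uniform model,
\begin{equation}\label{eq:twosided}
\Omega\big(\min(m,N_R(n,C\eps))\big)\le\spr(I,\eps)\le O\big(\min(m,N_R(n,\eps/C))\big).
\end{equation}
\end{theorem}

\paragraph{General Relations in the Uniform Model.} Let $S$ be the average of $R$ over all permutations of its arguments, and put $\bar c=c(S)$ and $\bar\theta=\theta(S)$. Always $\bar c\le c$, and $\bar c<c$ is the non-monotone case of \cite{BGP25}.

\begin{theorem}\label{thm:uniform}
Consider any $R$ in the uniform model, and let $0<\eps\le\eps_0$.
\begin{enumerate}
\item For all $m$, $\spr(I,\eps)=O(n^c/\eps^2)$. If $\eps\ge n^{-\delta}$, then $\spr(I,\eps)=O(n^c/\eps^\theta)$.
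\item Let $\eps\ge n^{-\delta}$. If $m\le n^c/(C\eps^\theta)$, then $\spr(I,\eps)=\Omega(m)$. If $m\le n^c/(C\eps^2)$ or $\bar c=c$, then $\spr(I,\eps)=\Omega(\min(m,n^c))$.
\item If $m\ge C(n^c+n^{\bar c}\log n)/\eps^2$, then $\spr(I,\eps)=\Theta(n^{\bar c}/\eps^{\bar\theta})$ for $\eps\ge n^{-\delta}$, and \eqref{eq:twosided} holds with $N_S$ in place of $N_R$ for $\eps\le n^{-\delta}$.
\end{enumerate}
\end{theorem}

So for $\eps\ge n^{-\delta}$, sparsification begins at $m=\Theta(n^c/\eps^\theta)$, and this is also the peak sparsifier size over all $m$. When $\bar c<c$, the exponent of $n$ drops at $m=\Theta(n^c/\eps^2)$.

\paragraph{Remarks.} Our lower bounds allow the sparsifier to use any scopes. Our upper bounds reweight constraints of $I$, except in Theorem~\ref{thm:uniform}(3), which also uses permuted scopes, as \cite{BGP25} does. We make no claim about running time. Along the way we show that $O(n^c\log n/\eps^2)$ independent samples sparsify the complete instance (Lemma~\ref{lem:mean}).

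\subsection{Technical Overview}

Consider $\Maj(x,y,z)=xy+yz+xz-2xyz$ in the $3$-partite model, with a budget of $N=dn^2$ constraints. Preserving the weight on every pair of variables costs only $O(n^2)$ linear equations. Once these hold, all error comes from the cubic term, that is, from the discrepancy of the sparsifier on a box $A_1\times A_2\times A_3$. For moderate $d$, the worst boxes are the smallest ones. There the error is the weight of one constraint, while the value is the weight of about $d$ constraints. This gives $d\approx1/\eps$.

In general, we expand $R$ around the most frequent symbols of an assignment and compare each term with the value of the assignment. The lower bounds reverse this step, since interpolation recovers each term from the value function. The problem thereby becomes one about discrepancy on boxes of every shape, which we solve up to constant factors. Instances with fewer than $n^c\log n$ constraints need a further argument, because their degrees are irregular.

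Several ingredients have earlier sources. Dominant symbols and symmetrization come from \cite{BGP25}, and Claim~\ref{clm:light} is a form of their analysis of irrelevant coordinates. Exact marginals extend the degree-preserving graph sparsifiers of \cite{CGP18}. Rounding with both exact constraints and concentration is due, in general form, to Bansal \cite{Ban19}, building on \cite{BG17}. We give a short proof of the version we need, counting eigenvalues as in \cite{LRR17}. Box estimates and the removal of atypical vertices are standard for sparse random graphs \cite{FO05}. Our lower bounds use the arguments behind Littlewood's mixed-norm inequality \cite{Lit30} and Erd\H{o}s's box theorem \cite{Erd64}.

\subsection{Open Questions}

\begin{enumerate}
\item For non-symmetric relations in the uniform model, our answer is incomplete below the dense range of Theorem~\ref{thm:uniform}(3). What is the optimal size there when $m\gg n^c/\eps^\theta$ with $\theta\ge1$, or when $\eps<n^{-\delta}$?
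\item Can sparsifiers of the optimal size be found in near-linear time?
\end{enumerate}

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and concentration bounds. Sections~\ref{sec:tri}, \ref{sec:all}, and \ref{sec:uniform} prove Theorems~\ref{thm:tri}, \ref{thm:all}, and \ref{thm:uniform}, respectively. The two models are treated together. The proofs do not rely on the results of \cite{BGP25}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A\lesssim B$ for $A=O(B)$ and $A\asymp B$ for $A=\Theta(B)$. Logarithms are natural. An event is \emph{likely} if its probability can be made arbitrarily close to one by adjusting constants and taking $n$ large. Each proof uses a bounded number of likely events. In the $r$-partite model we set $S=R$.

For a set $B$ of scopes, $w(B)$ is its total weight and $\pi(B)$ is the probability that a random scope lies in $B$. For a set or tuple $T$ of variables, $\deg_w(T)$ is the total weight of the constraints containing all of $T$.

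A \emph{box} of dimension $|J|$ is a set $B=\{e:e_i\in A_i\text{ for all }i\in J\}$ of scopes, where $J\subseteq[r]$. Its \emph{shape} is the vector of side lengths $a_i=|A_i|$, so $\pi(B)\lesssim\prod_i(a_i/n)$. We write $B^{(k)}\supseteq B$ for the box obtained by dropping the conditions on the $k-1$ longest sides. Given a base and an assignment $\psi$, let $B_t$ be the box with sides $\psi^{-1}(t_i)$, $i\in J(t)$. M\"obius inversion gives
\begin{equation}\label{eq:expand}
\sat_w(\psi)=\sum_t\widehat R(t)\,w(B_t).
\end{equation}

\begin{fact}\label{fact:minimal}
For every base, each minimal satisfying multiset has size at most $\bar c$, and $\bar c\le c$.
\end{fact}
\begin{proof}
The relations $R$ and $S$ have the same satisfying multisets. If $[u]$ is minimal, then $\widehat S(u)=S(u)>0$ and $J(u)$ pins $u$. Also, each term of $S$ is a rearrangement of a term of $R$.
\end{proof}

\subsection{Concentration Bounds}

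The function $L$ increases on $[1,n]$. The function $\Gamma$ increases in both arguments and is homogeneous of degree one. For $K\ge1$ and $1\le a\le n$, it satisfies
\begin{gather}
\sqrt{\mu L}\le\Gamma(\mu,L)\le\sqrt{\mu L}+L,\qquad \Gamma(K\mu,L)\le\sqrt K\,\Gamma(\mu,L),\label{eq:G1}\\
\mu\lesssim a\sqrt{a/n}\quad\Longrightarrow\quad\mu+\Gamma(\mu,L(a))\lesssim a.\label{eq:G2}
\end{gather}
If $\xi$ is Bernoulli with mean $q$ and $y=\log(1+\sqrt{L/\mu})$, then Bennett's estimate gives
\begin{equation}\label{eq:mgf}
\E e^{\pm y(\xi-q)}\le1+q(e^y-1-y)\le1+\frac{qL}{2\mu}.
\end{equation}
Hence a binomial variable $X$ with mean at most $\mu$ obeys
\begin{equation}\label{eq:bennett}
\Pr[\,|X-\E X|>2\Gamma(\mu,L)\,]\le2e^{-L}.
\end{equation}

Let $\Delta_N^\circ\ge\Delta_N$ be defined as in \eqref{eq:Delta}, with the option $a_k\cdots a_s$ removed. For any nonempty set $U$ of coordinates, taking $k=\min U$ shows that
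\begin{equation}\label{eq:subbox}
\Delta^\circ_N(a)\le\mu+\Gamma\big(\mu,L(\max_{i\in U}a_i)\big),\qquad\text{where }\mu=N\prod_{i\in U}(a_i/n).
\end{equation}

\begin{claim}\label{clm:boxes}
It is likely that $|I(B)-m\pi(B)|\lesssim\Delta_m^\circ(a)$ for every box $B$ of positive dimension, where $a$ is its shape.
\end{claim}
\begin{proof}
At most $2^re^{rL(a_1)}$ boxes have longest side $a_1$. So, with $L_B=(r+2)L(a_1)$,
\begin{equation}\label{eq:union}
\sum_Be^{-L_B}=O(1/n).
\end{equation}
Now \eqref{eq:bennett} gives the bound for $k=1$, for all boxes at once. The bound for $k>1$ follows by applying this to $B^{(k)}$.
\end{proof}

By Markov's inequality, it is also likely that for every $j\le r$,
\begin{equation}\label{eq:second}
\sum_{|T|=j}\deg_I(T)^2\lesssim m+m^2/n^j.
\end{equation}
Finally, let $Z=\sum_vg(v)\prod_{i=1}^s\sigma_i(v_i)$, where $1\le s\le r$ and the $\sigma_i(x)$ are independent random signs. Then $Z$ is symmetric, and Bonami's inequality gives $\E Z^4\le9^s(\E Z^2)^2$. The Paley--Zygmund inequality yields
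\begin{equation}\label{eq:chaos}
\Pr[Z\ge\|g\|_2/2]\gtrsim1.
\end{equation}

\section{Sparsifiability of Random Instances with Moderate Error}\label{sec:tri}

In this section we prove the following theorem. It contains Theorem~\ref{thm:tri} and the first two items of Theorem~\ref{thm:uniform}.

\begin{theorem}\label{thm:main}
In either model, the following are likely. In the first two items, $n^{-\delta}\le\eps\le\eps_0$.
\begin{enumerate}
\item If $m\le n^c/(C\eps^2)$, then $\spr(I,\eps)\gtrsim\min(m,n^c)$. If $m\le n^c/(C\eps^\theta)$, then $\spr(I,\eps)\gtrsim m$.
\item $\spr(I,\eps)\gtrsim\min(m,n^{\bar c})$. If $R=S$ or $m\ge n^{\bar c}\log n$, then $\spr(I,\eps)\gtrsim\min(m,n^{\bar c}/\eps^{\bar\theta})$.
\item For $0<\eps<1$, $\spr(I,\eps)\lesssim n^c/\eps^2$. If also $\eps\ge n^{-\delta}/10$, then $\spr(I,\eps)\lesssim n^c/\eps^\theta$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Lower Bounds}\label{sec:lower}

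Fix a base and a tuple $t$ with $J=J(t)\ne\emptyset$. By \eqref{eq:expand}, $\sat_w$ is a polynomial of degree at most $r$ in the indicators $\one[\psi(x)=\sigma]$ of non-base symbols, and the variables $x$ in each monomial are distinct. For a tuple $v=(v_i)_{i\in J}$ of variables, with $v_i\in V_i$ in the $r$-partite model, let $g_w(v)$ be the coefficient of $\prod_i\one[\psi(v_i)=t_i]$. We set it to zero if $v$ repeats a variable.

A constraint $e$ contributes to $g_w(v)$ only if it contains $v$. Per unit of weight, it then contributes $\widehat R(t')$ for a rearrangement $t'$ of $t$, with $t'=t$ if $v=e_J$. The average contribution is $\widehat S(t)$, both over the scopes containing a given $v$ and over the $v$ contained in a given scope. In particular, $g_w(v)=\widehat R(t)\deg_w(v)$ when $R=S$.

\begin{claim}\label{clm:extract}
Let $f$ be any polynomial of this form, with coefficients $g(v)$. For all sets $A_i$ of variables,
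\[
\Big|\sum_{v\in\prod_{i\in J}A_i}g(v)\Big|\lesssim\max_\psi|f(\psi)|,
\]
where $\psi$ ranges over the assignments that put the symbols $t_i$ on disjoint sets $A_i'\subseteq A_i$ and base symbols elsewhere.
\end{claim}
\begin{proof}
Let $z\in[0,1]^J$. Each variable $x$ independently chooses a uniform $i\in J$. If $x\in A_i$, it receives $t_i$ with probability $z_i$. In all other cases it receives the base symbol. Then $\E f$ is a polynomial in $z$ of degree at most $r$, whose coefficient of $\prod_iz_i$ is $|J|^{-|J|}$ times the sum in question. The coefficients of such a polynomial are at most a constant times its maximum absolute value on $[0,1]^J$.
\end{proof}

Let $w$ be a $(1\pm\eps)$ sparsifier of $I$ with $N$ constraints. Put $g=g_w-g_I$, and let $\Sigma$ be the support of $g_w$, so that $|\Sigma|\lesssim N$. Averaging over all assignments shows that $w$ has total weight $(1\pm\eps)m$. Claim~\ref{clm:extract} with $A_i=\{v_i\}$ gives
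\begin{equation}\label{eq:entry}
|g(v)|\lesssim\eps\sum_U\deg_I(v_U),
\end{equation}
where $U$ ranges over the subsets of $J$ for which $[t_U]$ is a minimal satisfying multiset.

If $K$ pins $t$, choose $K\subseteq K'\subseteq J$ with $|K'|=\min(|t|,|K|+1)$. A \emph{row} is the set of all $v$ with distinct entries and a prescribed $v_{K'}$.

\begin{claim}\label{clm:rows}
$\sum_{\text{rows }P}\big(|g(P)|+\|g|_P\|_2\big)\lesssim\eps m$, where $g(P)=\sum_{v\in P}g(v)$.
\end{claim}
\begin{proof}
Fix $v_K$ and apply Claim~\ref{clm:extract} with $A_i=\{v_i\}$ for $i\in K$. Since $K$ pins $t$, every satisfied constraint contains $v_K$. So $g(v_K,\cdot)$ has sum $O(\eps\deg_I(v_K))$ on every product set, and therefore also against every product of sign vectors. Use all-ones vectors or random signs on the coordinates outside $K'$, and then the best signs on $K'\setminus K$. By \eqref{eq:chaos}, the rows extending $v_K$ contribute $O(\eps\deg_I(v_K))$. Now sum over $v_K$.
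\end{proof}

Below, $\eta>0$ denotes a sufficiently small constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
Put $d=m/n^c\le n^{2\delta}$. Since $N\ge1$, we may assume that $m$ exceeds a large constant.

First let $\theta\le1$. Then $c$ is attained by a term with $|t|=c$, whose rows are single entries. For $v$ with distinct entries, $g_I(v)$ is a sum of $m$ i.i.d.\ variables. These take values in a fixed finite set and are nonzero with probability $\Theta(n^{-c})$. Hence $|g_I(v)|\gtrsim\sqrt{1+d}$ with probability $\Omega(\min(1,d))$. For $d\le1$, consider the event that exactly one summand is nonzero. For $d\ge1$, apply Paley--Zygmund, using $\E g_I(v)^2\gtrsim d$ and $\E g_I(v)^4\lesssim(\E g_I(v)^2)^2$.

The number of such $v$ has mean $\Omega(\min(m,n^c))$. Changing one constraint changes it by $O(1)$, so its variance is $O(m)$, and it is likely to be $\Omega(\min(m,n^c))$. If $N\le\eta\min(m,n^c)$, then half of these $v$ lie outside $\Sigma$. Claim~\ref{clm:rows} gives $\eps m\gtrsim\min(m,n^c)\sqrt{1+d}$, that is, $\eps^2(1+d)\gtrsim1$. This is false when $\eps\le\eps_0$ and $d\le1/(C\eps^2)$.

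It remains to show that $N\gtrsim m$ when $\theta\ge1$ and $d\le1/(C\eps^\theta)$. Take the term with $|t|>c$ from the definition of $\theta$. A given constraint shares $c+1$ variables with another one with probability $O(d/n)=o(1)$. So it is likely that, if $N\le\eta m$, at least $m/2$ constraints $e$ of $I$ have $e_J$ in no other constraint of $I$ and in no constraint of $w$. For each of them, $|g(e_J)|=|\widehat R(t)|$.

If $\theta=1$, all sets $U$ in \eqref{eq:entry} have size $c$. Summing over these constraints and using \eqref{eq:second} gives $m\lesssim\eps m(1+d)$, a contradiction. If $\theta=2$, let $y_P$ count the tuples $e_J$ of this kind in the row $P$. By Claim~\ref{clm:rows}, H\"older's inequality, and \eqref{eq:second},
\[
\eps m\gtrsim\sum_P\sqrt{y_P}\ge\frac{(\sum_Py_P)^{3/2}}{(\sum_Py_P^2)^{1/2}}\gtrsim\frac m{\sqrt{1+d}},
\]
which is again a contradiction.
\end{proof}

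\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
If $\bar c=0$, then $S$ is constant, $\bar\theta=0$, and there is nothing to prove. Otherwise put $d=m/n^{\bar c}$. By Item 1, we may assume that $d$ exceeds a large constant.

Take a term $t$ of $S$ and a pinning set that attain $\bar c$, with $|t|>\bar c$ if $\bar\theta=2$. There are $\Theta(n^{\bar c})$ rows. Since $\widehat S(t)\ne0$, each $g_I(P)$ has mean of absolute value $\Theta(d)$, and its variance is $O(d)$. So it is likely that half of the rows have $|g_I(P)|\ge4\kappa d$, for a constant $\kappa>0$. By Claim~\ref{clm:rows}, a quarter of the rows have $|g_w(P)|\ge2\kappa d$. This proves $N\gtrsim n^{\bar c}$.

For the stronger bound we may assume $N\le\eta\min(m,n^{\bar c+1})$. Whenever $|t|>\bar c$, Cauchy--Schwarz and \eqref{eq:second} then give
\begin{equation}\label{eq:onSigma}
\sum_{v\in\Sigma}|g_I(v)|\lesssim\sqrt\eta\,m.
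\end{equation}
If $\bar\theta=2$, it follows that an eighth of the rows have both $|g(P\cap\Sigma)|\ge\kappa d$ and $|P\cap\Sigma|\lesssim N/n^{\bar c}$. Each has $\|g|_P\|_2\gtrsim d\sqrt{n^{\bar c}/N}$. Claim~\ref{clm:rows} now gives $N\gtrsim n^{\bar c}/\eps^2$.

If $\bar\theta=1$, take instead a term of $S$ with $|t|>\bar c$ and depth $\bar c$. Then $|\sum_vg_w(v)|\asymp m$, and all sets $U$ in \eqref{eq:entry} have size $\bar c$. Discard each $v$ with $\deg_I(v_U)>Md$ for one of these $U$, where $M$ is a large constant. If $d\ge\log n$, it is likely that nothing is discarded. If $R=S$, the assignment that puts $t_U$ on $v_U$ and base symbols elsewhere shows that $\deg_w(v_U)\le2\deg_I(v_U)$. By \eqref{eq:second}, the discarded $v$ then contribute $O(m/M)$ to $\sum|g_w(v)|$. In either case, summing over the remaining $v\in\Sigma$ and using \eqref{eq:entry} and \eqref{eq:onSigma} gives $m\lesssim\sqrt\eta\,m+\eps dN$. Hence $N\gtrsim n^{\bar c}/\eps$.
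\end{proof}

\subsection{Proof of the Upper Bound}

\subsubsection{Rounding with Exact Marginals}

\begin{lemma}\label{lem:hessian}
Let $P\subseteq[0,1]^m$ be cut out of the cube by linear equations and inequalities, at most $k$ of which are tight at any point of $P$. Let $\Psi=\sum_\alpha\Phi_\alpha$ be a finite sum, where
\[
\Phi_\alpha(x)=b_\alpha\prod_e(1+z_{\alpha e}x_e)^{1/2},\qquad b_\alpha>0,\quad z_{\alpha e}>-1,
\]
and each coordinate $e$ has some $z_{\alpha e}\ne0$. Then a minimizer of $\Psi$ on $P$ has at most $2k$ coordinates in $(0,1)$.
\end{lemma}
\begin{proof}
Restrict attention to the $f$ fractional coordinates of a minimizer $x$. Put $u_{\alpha e}=z_{\alpha e}/(1+z_{\alpha e}x_e)$ and $G=\sum_\alpha\Phi_\alpha(x)u_\alpha u_\alpha^{\mathsf T}$. The Hessian of $\Psi$ is $(G-2\operatorname{diag}G)/4$. Rescale the coordinates so that $G$ has unit diagonal. It is then positive semidefinite with trace $f$, so at least $f/2$ of its eigenvalues are below $2$. Thus the Hessian is negative definite on a subspace of dimension at least $f/2$. If $f/2>k$, this subspace contains a nonzero direction that preserves all tight constraints, contradicting minimality.
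\end{proof}

We index vectors in $\R^m$ by the constraints of $I$, and write $x(B)$ for the sum over those in $B$.

\begin{proposition}\label{prop:round}
Let $n\le N\le m$. The following is likely. For every set $I_0$ of $O(N)$ constraints, there is $x\in[0,1]^m$ with $O(N)$ nonzero entries such that $\nu=x-\frac Nm\one$ satisfies:
\begin{enumerate}
\item $\nu_e=0$ for $e\in I_0$;
\item $\nu(B)=0$ for every box with $n^{\dim B}\le N$;
\item $|\nu(B)|\lesssim\Delta_N(a)$ for every other box, where $a$ is its shape.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $q=N/m$. An \emph{atom} is a box whose sides are singletons. Give an atom of dimension $j$ the capacity $20\max(1,N/n^j)$, and call it overloaded if $qI(B)$ exceeds its capacity. By a Chernoff bound, a given constraint lies in an overloaded atom with probability $O(e^{-1/q})=O(q)$. So there are likely to be $O(N)$ such constraints. Add them to $I_0$.

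Define $P\subseteq[0,1]^m$ by three requirements: $x_e=q$ on $I_0$; $x(B)=qI(B)$ for each atom with $n^{\dim B}\le N$; and $x(B)$ is at most the capacity for each atom that is not overloaded. Then $q\one\in P$. The atom of dimension zero forces $\sum_ex_e=N$, so $O(N)$ requirements are tight at any point. Every $x\in P$ satisfies the first two items.

For each nonempty box of positive dimension, take $L_B$ from \eqref{eq:union} and put $y=y_B=\log(1+\sqrt{L_B/(N\pi(B))})$. Define
\[
\Phi_{B,\pm}(x)=e^{-2L_B}\prod_{e\in I\cap B}\Big[\big(1+(e^{\pm y}-1)x_e\big)e^{\mp yq}\Big]^{1/2}\ \ge\ e^{-2L_B\pm y\nu(B)/2},
\]
where the inequality is convexity of the exponential. By \eqref{eq:mgf} and the independence of the constraints, $\E_I\Phi_{B,\pm}(q\one)^2\le e^{-4L_B+L_B/2}$. So by \eqref{eq:union}, the sum $\Psi$ of these functions is likely to satisfy $\Psi(q\one)\le1$.

Let $x$ minimize $\Psi$ on $P$. It has at most $N$ entries equal to one, and $O(N)$ fractional entries by Lemma~\ref{lem:hessian}. Since $\Psi(x)\le1$, every box has $|\nu(B)|\le4L_B/y_B\lesssim\Gamma(\mu_1,L(a_1))$. Applying this and Claim~\ref{clm:boxes} to $B^{(k)}$, we get
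\[
|\nu(B)|\le2qI(B^{(k)})+|\nu(B^{(k)})|\lesssim\mu_k+\Gamma(\mu_k,L(a_k)).
\]
Also, $B^{(k)}$ is a union of $a_k\cdots a_s$ atoms, and on each atom $\sum|\nu_e|$ is at most twice the capacity. Hence $|\nu(B)|\lesssim\mu_k+a_k\cdots a_s$. For $k=1$ the summand $\mu_1$ can be dropped, since $N<n^s$. These are all the bounds in \eqref{eq:Delta}.
\end{proof}

\subsubsection{Comparing Terms with the Value of an Assignment}

Given $\psi$, take as base its most frequent symbol (in each part, for the $r$-partite model). A multiset is \emph{feasible} if $\psi$ uses each symbol at least as often as the multiset does. A term is feasible if $[t]$ is. Only feasible terms contribute to \eqref{eq:expand}. For a term $t$ and $U\subseteq J(t)$, write $p_i=|\psi^{-1}(t_i)|/n$ and $p^U=\prod_{i\in U}p_i$.

Let $F=F(\psi)$ be the expected value of a random constraint, and put $\gamma=n^{c-1}F$. If $F=0$, every instance has value zero, so we assume $F>0$. Base symbols have density at least $1/|D|$, and so
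\[
F\asymp\sum_{H\text{ feasible and satisfying}}\ \prod_{\sigma\in H}\frac{|\psi^{-1}(\sigma)|}n,
\]
where the product counts multiplicities. Thus every feasible term has $p^{J(t)}\lesssim F$. Fact~\ref{fact:minimal} gives $\gamma\gtrsim1/n$. Call $\psi$ \emph{light} if it has no feasible satisfying multiset of size below $c$. If $\psi$ is not light, then $\gamma\gtrsim1$. If it is light, each feasible minimal satisfying multiset has size exactly $c$, and each of its symbols has density $O(\gamma)$.

\begin{claim}\label{clm:light}
Let $\psi$ be light and let $t$ be a feasible term. Then $t$ has depth $c$.
\begin{enumerate}
\item If $|t|=c$, then $\widehat R(t)=R(t)>0$ and $p_i\lesssim\gamma$ for all $i\in J(t)$.
\item If $|t|>c$, there is a nonempty $U'\subseteq J(t)$ with $p^{U'}\lesssim\gamma F$ and $p_i\lesssim\gamma$ for all $i\in U'$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $U\subseteq J(t)$ with $[t_U]$ minimal satisfying. Then $|U|=c$, $p^U\lesssim F$, and $p_i\lesssim\gamma$ on $U$. This gives the depth and the first item. For the second, it suffices to find $i\in J(t)\setminus U$ with $p_i\lesssim\gamma$. If $\psi$ uses some such $t_i$ fewer than $r$ times, take that $i$. Otherwise, note that $U$ does not pin $t$, by the definition of $c$. So some minimal satisfying multiset is formed from a proper sub-multiset of $[t_U]$ and copies of the symbols $t_i$, $i\notin U$. It is feasible, so it has size $c$ and contains one of these $t_i$. That symbol has density $O(\gamma)$.
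\end{proof}

\begin{lemma}\label{lem:estimate}
Let $t$ be a feasible term with $|t|>c$, let $a$ be the shape of $B_t$, and let $N=dn^c$ with $d\ge1$. Then $\Delta_N^\circ(a)/(NF)$ is $O(d^{-1/2})$. It is $O(1/d)$ if $\theta=1$ and $d\le n^{2\delta}$, and it is $O(n^{-2\delta})$ if $\theta=0$.
\end{lemma}
\begin{proof}
Note that $NF=d\gamma n$. We always have $p^{J(t)}\lesssim\gamma F$, by Claim~\ref{clm:light} or because $\gamma\gtrsim1$. If $\psi$ is not light or $\gamma\ge d^{-1/2}$, then
\[
\Delta_N^\circ(a)\le\sqrt{Np^{J(t)}n}+n\lesssim\sqrt d\,\gamma n.
\]
Otherwise apply \eqref{eq:subbox} to $U'$. Its sides are $O(\gamma n)$, and $\mu\lesssim d\gamma^2n$. For $d^{-2}<\gamma<d^{-1/2}$, this gives $\Delta_N^\circ(a)\lesssim\gamma n(\sqrt d+\log(ed))$. For light $\psi$ with $\gamma\le d^{-2}$, \eqref{eq:G2} gives
\begin{equation}\label{eq:verylight}
\Delta^\circ_N(a)\lesssim\gamma n=NF/d.
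\end{equation}
This proves the first assertion.

Now let $\theta\le1$. Here $r\ge2$. The $r+1$ intervals $(n^{-2r\beta},n^{-\beta}]$ with $\beta=(2r)^{-j}$, $1\le j\le r+1$, are disjoint. So one of them contains no $p_i$. Fix that $\beta$, which satisfies $4\delta\le\beta\le1/(2r)$, and let $K=\{i:p_i\le n^{-2r\beta}\}$.

If $K$ pins $t$, then $|K|\le c-2$, by the definitions of $c$ and $\theta$. Hence $F\gtrsim p^{J(t)}\ge n^{-(c-2)-1/2}$, so $NF\gtrsim n^{3/2}$ and
\[
\Delta_N^\circ(a)\lesssim\sqrt{NFn}+n\lesssim n^{-1/4}NF.
\]
If $K$ does not pin $t$, a satisfying multiset that witnesses this is feasible. It shows that $F\gtrsim p^Kn^{2r\beta}n^{-r\beta}$. Applying \eqref{eq:subbox} to $K$ gives
\[
\Delta^\circ_N(a)\lesssim n^{-r\beta}NF+n^{1-2r\beta}\log n,
\]
which is $O(n^{-\beta}NF)$ if $\gamma\ge n^{-\beta}$. In the remaining case, $\gamma<n^{-4\delta}$, so $\psi$ is light and $t$ has depth $c$. Then $\theta=1$, and \eqref{eq:verylight} applies when $d\le n^{2\delta}$.
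\end{proof}

\begin{lemma}\label{lem:mean}
Let $m=dn^c$ with $d\ge1$. It is likely that every $\psi$ with $F>0$ satisfies
\[
|\sat_I(\psi)-mF|\lesssim(\sqrt\xi+\xi)\,mF,\qquad\text{where }\xi=\frac{\log(e+1/\gamma)}d.
\]
Here $\xi\lesssim(\log n)/d$, and $\xi\lesssim1/d$ if $\bar c<c$.
\end{lemma}
\begin{proof}
Apply Claim~\ref{clm:boxes} to each term in \eqref{eq:expand}. Lemma~\ref{lem:estimate} handles the terms with $|t|>c$. Every other feasible term has $m\pi(B_t)\lesssim mF$ and sides $O(\gamma n)$. So $L(a_1)\lesssim\xi mF$, and \eqref{eq:G1} gives the bound. If $\bar c<c$, then $\psi$ is not light, by Fact~\ref{fact:minimal}.
\end{proof}

\subsubsection{Instances with Irregular Degrees}

When $m\ll n^c\log n$, a light assignment can have value far below $mF$. We deal with this by leaving a few constraints untouched. Call a constraint \emph{high} for $\psi$ if it lies in $B_t$ for a term with $|t|>c$.

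\begin{lemma}\label{lem:irregular}
Let $m=dn^c$, where $d$ exceeds a large constant. It is likely that there is a set $I_0$ of $O(n^c)$ constraints such that every $\psi$ satisfies one of the following:
\begin{enumerate}
\item $\sat_I(\psi)\ge mF/2$;
\item $\psi$ is light, and $O(\sat_I(\psi)/d)$ constraints outside $I_0$ are high.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mean}, the first alternative holds unless $d\le\log^2n$ and $\gamma\le d^{-3}$. So we assume both, and then $\psi$ is light. For such $d$, it is likely that any $c+1$ variables lie together in $O(1)$ constraints.

\emph{The set $I_0$.} A \emph{$c$-set} is a set of $c$ variables contained in some scope. A \emph{placement} of it specifies possible positions for these variables in a scope. Each placement is realized by $(1+o(1))d$ constraints in expectation. A $c$-set is \emph{regular} if each of its placements is realized between $d/2$ and $2d$ times. Draw an arc from each regular $T$ to every $c$-set inside the union of the constraints containing $T$. Call $T$ \emph{bad} if it is the root of an out-tree in this digraph with at least half of its nodes irregular. In particular, irregular sets are bad. Let $I_0$ consist of the constraints that contain a bad set.

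Condition on the scope of one constraint, and consider trees with $\ell$ nodes whose root lies in it. Describe such a tree by its shape, its root, and, for each variable of each later node, a constraint through the parent and a position in that constraint. Reveal the scopes of the named constraints in order. A newly named constraint can be chosen in at most $m$ ways, and it contains the parent with probability $O(n^{-c})$. A previously named one can be chosen in $O(d)$ ways, since otherwise the parent is irregular and the description can be discarded. So the descriptions have total probability at most $(O(d))^{c\ell}$.

Now condition on the named constraints. There are at most $c\ell=O(n^c)$ of them, which is at most $m/10$. If half of the nodes are irregular, then there are placements of $\ell'=\lceil\ell/4\rceil$ distinct nodes that are all realized fewer than $d/2$ times, or all more than $2d$ times. There are $e^{O(\ell)}$ choices for these placements. The named constraints realize them $O(\ell)$ times in total. The other constraints contribute a sum of independent variables in $[0,2^r]$, with mean between $0.8d\ell'$ and $1.1d\ell'$. So either event has probability $e^{-\Omega(d\ell)}$. Altogether, our constraint lies in $I_0$ with probability at most
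\[
\sum_{\ell\ge1}(O(d))^{c\ell}e^{-\Omega(d\ell)}\le1/d.
\]
Hence $|I_0|=O(n^c)$ is likely.

\emph{Counting high constraints.} Call a $c$-set \emph{active} if its symbols under $\psi$ form a satisfying multiset. There are $O(\gamma n)$ active sets, and so at most $n/d^2$. Let $\cT$ consist of the active sets that can be reached, through active sets, from an active set that is not bad. Put $\ell=|\cT|$ and $Z=\bigcup_{T\in\cT}T$. The family $\cT$ splits into out-trees whose roots are not bad, so at least half of its members are regular.

Let $H$ be the set of high constraints that contain a regular member of $\cT$. Every high constraint contains an active set, so $H$ includes all high constraints outside $I_0$. We may assume $\ell\ge1$, and we show that $|H|=O(\ell)$.

First consider the constraints that contain a member of $\cT$ and a further variable of $Z$. For a fixed family $\cT$, their expected number is $O(d\ell^2/n)=O(\ell\sqrt{\ell/n})$. Only $e^{O(L(\ell))}$ families of size $\ell$ can arise: choose the base, $Z$, and $\psi|_Z$, and then $\ell$ of the at most $n$ active subsets of $Z$. By \eqref{eq:bennett} and \eqref{eq:G2}, it is likely that there are $O(\ell)$ such constraints, for all of these families and all $\ell$.

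Every other constraint of $H$ meets $Z$ exactly in a regular $T\in\cT$. We claim that each $T$ accounts for $O(1)$ of them. If not, we can find $r$ of them that lie in the same $B_t$, with $|t|>c$, and are pairwise disjoint outside $T$. Choose $U\subseteq J(t)$ with $[t_U]$ minimal satisfying. For each of these constraints $e$, the set $e_U$ is active and reachable from $T$. So it lies in $Z$, and $e_U=T$. Since $U$ does not pin $t$, some minimal satisfying multiset is carried by a proper subset of $T$ together with variables of these $r$ constraints outside $T$. This multiset has size $c$, because $\psi$ is light. The variables carrying it thus form an active set reachable from $T$. So one of the $r$ constraints meets $Z\setminus T$, a contradiction.

\emph{The value of $\psi$.} Each regular $T\in\cT$ has a placement at which its symbols, padded with base symbols, form a tuple $u$ with $R(u)>0$. At least $d/2$ constraints realize this placement. Those outside $H$ are not high, so they have value at least $R(u)$ by \eqref{eq:expand} and Claim~\ref{clm:light}. A constraint is counted at most $2^r$ times in this way. Therefore $\sat_I(\psi)\gtrsim2^{-r-2}d\ell-|H|\gtrsim d\ell$, which gives the second alternative.
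\end{proof}

\subsubsection{The Sparsifier}\label{sec:sparsifier}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 3]
Let $N\ge n^c$. If $m=O(N)$, keep all of $I$. Otherwise take $I_0$ from Lemma~\ref{lem:irregular} and $x$ from Proposition~\ref{prop:round}. The instance $w=\frac mNx$ has $O(N)$ constraints, and
\begin{equation}\label{eq:error}
\sat_w(\psi)-\sat_I(\psi)=\frac mN\sum_{t\text{ feasible},\ n^{|t|}>N}\widehat R(t)\,\nu(B_t).
\end{equation}
In the first alternative of Lemma~\ref{lem:irregular}, the relative error is at most a constant times the largest ratio in Lemma~\ref{lem:estimate}. In the second, it is $O(n^c/N)$, since $|\nu_e|\le1$ and $\nu$ vanishes on $I_0$. Moreover, in the second alternative the error is zero unless some term of depth $c$ has $n^{|t|}>N$, which requires $\theta\ge1$. So it suffices to take $N=Cn^c/\eps^2$ in general, and $N=Cn^c/\eps^\theta$ when $\eps\ge n^{-\delta}/10$.
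\end{proof}

\section{Sparsifiability of Random Instances with Arbitrarily Small Error}\label{sec:all}

In this section $R=S$ and $\eps\le n^{-\delta}$. We prove \eqref{eq:twosided} in both models, and then show that its two sides have the same order in the $r$-partite model.

\subsection{A Discrepancy Lower Bound for Every Shape}

Fix $J\subseteq[r]$ with $|J|=s\ge2$, and identify the tuples $(v_i)_{i\in J}$ with the points of $[n]^s$. Let $\rho$ be the measure of total mass $N$ that is proportional to $\deg_I(v)$ on the tuples of distinct variables. The next lemma shows that Proposition~\ref{prop:round} is optimal for each shape separately, even if negative weights are allowed.

\begin{lemma}\label{lem:box}
There is a constant $\eta>0$ for which the following is likely, given $n\le N<n^s$, $m\ge N/\eta$, and $a\in[1,n]^s$. For every $u:[n]^s\to\R$ with at most $\eta N$ nonzero entries and sum at least $N/2$, there is a product set $B=\prod_iA_i$ with $|A_i|<2a_i$ and
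\[
|u(B)-\rho(B)|\gtrsim\Delta_N(a).
\]
\end{lemma}

\begin{proof}
The constants implied below do not depend on $\eta$, which is chosen last. Let $\nu=u-\rho$, and let $\Sigma$ be the support of $u$. Sort $a$ in decreasing order. Let $k$ be the first index with $\mu_{k+1}\ge a_k$, where $\mu_{s+1}=N$. Put
\[
p=\frac{a_k}n,\qquad\ell=\log\frac ep,\qquad\lambda=\frac{\mu_k}{a_k}\ge p,\qquad\tau=\Gamma(\lambda,\ell)\gtrsim1,\qquad Q=\prod_{i>k}a_i.
\]
The $k$th expression in \eqref{eq:Delta} equals $a_k(\one[k>1]\lambda+\min(\tau,Q))$.

\emph{Cells.} Let $C_1$ be a large constant, and let $\kappa>0$ be small in terms of $C_1$. Let $q$ be the largest power of two not exceeding $\max(1,\kappa\min(\tau,\ell,Q))$. Then $q\asymp\min(\tau,\ell,Q)$. If $q\ge2$, then $\ell\ge2/\kappa$, and since $\tau\log(\ell/\lambda)\le2\ell$,
\begin{equation}\label{eq:q}
\alpha_0:=\Big(\frac{\min(1,\lambda/q)}{C_1}\Big)^q\ge e^{-\kappa\ell(2+\log C_1)}\ge e^{-\ell/2}\ge3sp\ell.
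\end{equation}
We define $\alpha_0$ by the same formula when $q=1$. In both cases $\lambda\ge pq^2$.

Write $q=\prod_{i>k}q_i$ with powers of two $q_i\le a_i$. Split each coordinate $i>k$ into $\lceil q_in/a_i\rceil$ blocks of nearly equal size. Any $q_i$ blocks have fewer than $2a_i$ elements in total. A \emph{cell} prescribes one value in coordinate $k$ and one block in each later coordinate, and leaves the earlier coordinates free. There are $M\asymp Nq/\lambda$ cells. A \emph{line} consists of the $n$ cells with given blocks. A \emph{grid} is a product set of cells that uses at most $\lceil a_k\rceil$ values in coordinate $k$ and at most $q_i$ blocks in coordinate $i>k$. We prove two facts about grids.

\smallskip
\emph{(A) Let $q'\le q$ be a power of two. If a fraction $\alpha$ of the cells are marked and $\alpha^{q'}\ge\alpha_0$, then some grid consists of $\Omega(a_kq')$ marked cells.}

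If $q=1$, then $\alpha\gtrsim p$, and a part of one line suffices. Otherwise write $q'=\prod q_i'$ with $q_i'\le q_i$, and draw $q_i'$ random blocks in coordinate $i$, with replacement. Apply Jensen's inequality one coordinate at a time. In expectation, at least a fraction $\alpha^{q'}\ge3sp$ of the values in coordinate $k$ have all $q'$ of their drawn cells marked. Each draw repeats an earlier one with probability at most $q_i/\lceil q_in/a_i\rceil\le p$. So with probability at least $1-2sp$, half of the draws in every coordinate are distinct. Some such outcome has at least $pn=a_k$ suitable values. This proves (A).

\smallskip
\emph{(B) Suppose that the cells have values $Y\in\{0\}\cup[1,\infty)$ with sum at least $N/4$. Then some grid of cells with $Y>0$ has total value $\Omega(a_kq)$.}

The mean of $Y$ is $\Omega(\lambda/q)$. Suppose first that half of the sum comes from cells with $Y\ge q$. On some line, these cells have total value $\Omega(n\lambda/q)$, which is $\Omega(a_kq)$. Keep $\lceil a_k\rceil$ of them, or all of them if there are fewer. Otherwise, for some power of two $h<q$, a fraction $\alpha\gtrsim h^{-2}\lambda/q$ of the cells have $Y\ge h$. Since $h^{2/h}\le4$, we have $\alpha^{q/h}\ge\alpha_0$ for large $C_1$. Apply (A) with $q'=q/h$. This proves (B).

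\smallskip
\emph{The case $k=1$.} Here $\lambda\le Q$, since $N<n^s$. If $\lambda\le\ell$, then $\min(\tau,Q)\lesssim q$. If $\lambda>\ell$, then $q\asymp\ell$ and $\tau\lesssim\sqrt{\lambda q}$. So in both cases
\[
\Delta_N(a)\lesssim a_1q\max(1,\sqrt y),\qquad\text{where }y=N/M\asymp\lambda/q.
\]
By Markov's inequality, it is likely that
\begin{equation}\label{eq:cells}
\sum_{\text{cells }X}\rho(X)^2\lesssim N^2(1/M+1/m).
\end{equation}

Suppose $y<1$. At most $\eta N$ cells meet $\Sigma$. By \eqref{eq:cells}, they have $\rho$-mass $O(\sqrt\eta N)$. So the cells with $\nu(X)\ge1$ have total $\nu$-mass at least $N/4$, and (B) gives the required product set.

Suppose $y\ge1$. By \eqref{eq:cells}, a constant fraction of the cells have $\rho(X)\ge y/2$. By \eqref{eq:second}, $\rho(\Sigma)\lesssim\sqrt\eta N$. So a constant fraction of the cells satisfy, in addition, $\rho(X\cap\Sigma)\le y/8$ and $|X\cap\Sigma|\le y$. For such a cell, either $\nu(X)\le-y/8$, or
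\[
\nu(X\cap\Sigma)=\nu(X)+\rho(X\setminus\Sigma)\ge y/4,\qquad\text{and hence}\qquad\|\nu|_X\|_2\ge\sqrt y/4.
\]
It follows that there are signs $\sigma_i:[n]\to\{\pm1\}$ such that $\nu^\sigma(v)=\nu(v)\prod_i\sigma_i(v_i)$ has $\nu^\sigma(X)\ge\sqrt y/8$ on a constant fraction of the cells. Indeed, use constant signs if the first outcome is more common, and use random signs and \eqref{eq:chaos} otherwise. By (A), some grid has $\nu^\sigma$-mass $\Omega(a_1q\sqrt y)$. The signs split this grid into $2^s$ product sets, and one of them is as required.

\smallskip
\emph{The case $k>1$.} By the choice of $k$, we have $\mu_k<a_{k-1}$ and $\mu_{k-1}<a_{k-1}^2/n$. So by \eqref{eq:G2}, the $(k-1)$st expression in \eqref{eq:Delta} is $O(a_{k-1})$. Also $\min(\tau,Q)\lesssim\lambda+q$. Hence
\[
\Delta_N(a)\lesssim\Lambda:=\min(a_{k-1},\ \mu_k+a_kq),\qquad\text{and}\qquad\Lambda\ge\max(a_k,\mu_k).
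\]
Call a set $X$ \emph{$\omega$-rich} if $u(X)\ge\omega|X\cap\Sigma|>0$, and put $\omega=1/(4\eta)$. Disjoint unions of $\omega$-rich sets are $\omega$-rich. In any partition of $[n]^s$, the $\omega$-rich parts have total weight at least $N/4$.

We claim that there is an $\omega$-rich set $B'=[n]^{k-1}\times A_k\times\dots\times A_s$ with $|A_i|<2a_i$ and $u(B')\gtrsim\Lambda$. Partitioning $[n]^s$ into $O(N/\mu_k)$ sets of this form gives one of weight $\Omega(\mu_k)$. Applying (B) to the $\omega$-rich cells gives one of weight $\Omega(a_kq)$. Take the better of the two.

Now slice $B'$ along the first coordinate. The $(\omega/2)$-rich slices carry at least half of its weight, and each has weight at least $\omega/2$. Keep $\lceil\eta\Lambda\rceil$ of them, or all of them if there are fewer. This leaves an $(\omega/2)$-rich product set of weight $\Omega(\Lambda)$. Repeat in coordinates $2,\dots,k-1$, halving the richness parameter each time. The result is a product set $B$ with $|A_i|<2a_i$ for all $i$, and $u(B)\gtrsim\Lambda$.

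To bound $\rho(B)$, keep only the sides $k-1,\dots,s$. They have length $O(\Lambda)$, and the expected $\rho$-mass of the resulting set is $O(\mu)$, where $\mu=\Lambda\lceil\eta\Lambda\rceil/n$. The constraints contributing to this mass lie in $O(1)$ boxes with these sides. By Claim~\ref{clm:boxes}, \eqref{eq:G1}, and \eqref{eq:G2},
\[
\rho(B)\lesssim\mu+\frac Nm\,\Gamma\Big(\frac mN\mu,L(\Lambda)\Big)\le\mu+\sqrt\eta\,\Gamma(\mu,L(\Lambda))\lesssim(\sqrt\eta+1/n)\Lambda.
\]
For small $\eta$, we conclude that $\nu(B)\gtrsim\Lambda$.
\end{proof}

\subsection{Proof of the Lower Bound}\label{sec:alllower}

Let $N=\eta\min(m,N_R(n,C\eps))$. If $N<n^c$, the bound follows from Theorem~\ref{thm:main}(2), applied with error $n^{-\delta}$. Otherwise $\cE(N)>C\eps$. So we can fix a term $t$ with $n^{|t|}>N$, and a shape $a$, such that
\begin{equation}\label{eq:witness}
\Delta_N(a)>C\eps NF_t(a).
\end{equation}
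If $t$ has depth $c$ and $m<n^c\log n$, then $\theta\ge1$, and Theorem~\ref{thm:main}(2) already gives $\spr(I,\eps)\gtrsim m$. So assume that $t$ has depth below $c$ or that $m\ge n^c\log n$.

Suppose that $w$ is a sparsifier with at most $\eta N/r!$ constraints. In the notation of Section~\ref{sec:lower}, $\rho=\zeta g_I$ for a scalar $\zeta$ with $|\zeta|\asymp N/m$. Put $u=\zeta g_w$. It has at most $\eta N$ nonzero entries, and its sum is $(1\pm\eps)N$. Let $B=\prod_iA_i$ be given by Lemma~\ref{lem:box}.

Consider an assignment $\psi$ from Claim~\ref{clm:extract}. Each satisfied constraint contains variables that carry a minimal satisfying multiset, with, say, $h_i$ of them in $A_i'$. The vector $h$ is counted in $F_t(a)$, since $|A_i|\le1$ when $a_i=1$. By Claim~\ref{clm:boxes}, the number of constraints of this kind is
\[
O\big(mF_t(a)+\max_{i:h_i\ge1}L(a_i)\big).
\]
The second summand is $O(mF_t(a))$. Indeed, if the depth is below $c$, then $mF_t(a)\ge n$. If $m\ge n^c\log n$, then $mF_t(a)\ge a_i\log n$ whenever $h_i\ge1$, because $\sum_ih_i\le c$.

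Thus $\sat_I(\psi)\lesssim mF_t(a)$, and Claim~\ref{clm:extract} gives $|u(B)-\rho(B)|\lesssim\eps NF_t(a)$. For large $C$, this contradicts \eqref{eq:witness} and the choice of $B$. \qed

\subsection{Proof of the Upper Bound}

It suffices to show that the sparsifier of Section~\ref{sec:sparsifier} has relative error $O(\cE(N))$.

Suppose that $\psi$ satisfies the first alternative of Lemma~\ref{lem:irregular}, and consider a term in \eqref{eq:error}. Cut each side of $B_t$ that has fewer than $r$ elements into singletons. This gives $O(1)$ boxes of a common shape $a$. Every multiset counted in $F_t(a)$ is feasible, so $F_t(a)\lesssim F$. Hence $|\nu(B_t)|\lesssim\Delta_N(a)\lesssim\cE(N)NF$, as required.

In the second alternative, the relative error is $O(n^c/N)$, and it is zero unless some term of depth $c$ has $n^{|t|}>N$. For such a term and $a=(1,\dots,1)$, we have $\Delta_N(a)\gtrsim1$ and $F_t(a)\lesssim n^{-c}$. So $\cE(N)\gtrsim n^c/N$. This completes the proof of \eqref{eq:twosided}. \qed

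\subsection{Matching the Bounds in the $r$-Partite Model}

The following claim completes the proof of Theorem~\ref{thm:all}.

\begin{claim}
In the $r$-partite model, $N_R(n,\eps/C)\lesssim N_R(n,C\eps)$ for all $\eps\le n^{-\delta}$.
\end{claim}
\begin{proof}
Choose $n^c\le N'\le2N_R(n,C\eps)\le2n^r$ with $\cE(N')\le C\eps$. Let $x=y/\log n$ for a large constant $y$, and define $N\ge N'$ by $(N/n)^{1-x}=N'/n$. Then $N=O(N')$. We show that $\cE(N)^{1-x}\lesssim\cE(N')$, with a constant independent of $y$. It then follows that $\cE(N)\le(O(\eps))^{1+x}\lesssim e^{-\delta y}\eps$, which is at most $\eps/C$ for large $y$.

Given a term $t$ with $n^{|t|}>N$ and a shape $a$, define $a'$ by $a_i'/n=(a_i/n)^{1-x}$. The monomials of $F_t$ do not depend on $a$ in this model, so $F_t(a')\lesssim F_t(a)^{1-x}$. For any $k$, use the notation $\lambda,\ell,\tau,Q$ from the proof of Lemma~\ref{lem:box}, with primes for $(N',a')$. Then
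\[
a_k'/N'=(a_k/N)^{1-x},\qquad\lambda'=\lambda^{1-x},\qquad Q'\ge Q\ge1,\qquad\ell'\ge\ell/2.
\]
If $\lambda\ge1$, then \eqref{eq:G1} gives $\tau'\gtrsim\lambda^{-x/2}\tau\ge\tau^{1-x}$. If $\lambda<1$, then $\tau'\gtrsim\tau$. In this case $\tau\gtrsim1/\log n$ because $\lambda\ge n^{-r}$, so $\tau\ge\tau^{1-x}/2$ for large $n$. Comparing the expressions in \eqref{eq:Delta} one by one gives $\Delta_{N'}(a')/N'\gtrsim(\Delta_N(a)/N)^{1-x}$, as needed.
\end{proof}

\begin{remark}\label{rem:example}
The $r$-partite relation $R=\Maj(x_1,x_2,x_3)+x_1x_2x_3x_4$ has $(c,\theta)=(2,1)$. For $n^2\le N<n^4$, take the base $0000$, the term $1111$, and $a=(\beta n,\beta n,\beta n,n)$ with $\beta=(n/N)^{1/3}$. Then $\Delta_N(a)\asymp n$ and $F_t(a)\asymp\beta^2$, so $\cE(N)\gtrsim\beta$. Hence $N_R(n,\eps)\gtrsim\min(n/\eps^3,n^4)$. This exceeds $n^2/\eps$ when $1/n\le\eps\ll n^{-1/2}$. So Theorem~\ref{thm:tri} does need an inverse polynomial lower bound on $\eps$.
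\end{remark}

\section{Sparsifiability of Dense Uniform Instances with Arbitrary Relations}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The first two items are contained in Theorem~\ref{thm:main}. For the third, let $I^S$ be the instance with the scopes of $I$ and the relation $S$. The relations $R$ and $S$ have the same mean value $F(\psi)$. Apply Lemma~\ref{lem:mean} to both, noting that nothing is needed for $S$ if it is constant. By the hypothesis on $m$, it is likely that
\[
\sat_I(\psi),\ \sat_{I^S}(\psi)\in(1\pm\eps/10)\,mF(\psi)\qquad\text{for all }\psi.
\]

An $S$-constraint is the average of $r!$ permuted $R$-constraints. Therefore $\spr(I,\eps)\le r!\,\spr(I^S,\eps/10)$. If $S$ is constant, this gives $\spr(I,\eps)=\Theta(1)$, as claimed. Otherwise the upper bounds follow from Theorem~\ref{thm:main}(3) and Theorem~\ref{thm:all}, applied to $S$.

For $\eps\ge n^{-\delta}$, the lower bound is Theorem~\ref{thm:main}(2). For smaller $\eps$, follow Section~\ref{sec:alllower} with $N=\eta\min(m,N_S(n,C\eps))$. The case $N<n^{\bar c}$ is again covered by Theorem~\ref{thm:main}(2), and $m\ge n^{\bar c}\log n$ holds by hypothesis. So fix a term $t$ of $S$ and a shape satisfying \eqref{eq:witness}. A sparsifier $w$ of $I$ obeys $|\sat_w-\sat_{I^S}|\le2\eps\,\sat_{I^S}$. Write $\rho=\zeta g_{I^S}$ and $u=\zeta g_w$. An $R$-constraint and an $S$-constraint contribute the same total to these coefficients, so $u$ has sum $(1\pm\eps)N$. The entries of $u$ may now be negative, which Lemma~\ref{lem:box} allows. Claim~\ref{clm:extract}, applied to $\sat_w-\sat_{I^S}$, gives the same contradiction unless $w$ has more than $\eta N/r!$ constraints.
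\end{proof}

\end{document}
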